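\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Ord}{\mathrm{ORD}}
\newcommand{\IC}{IC_{\omega_1}}
\newcommand{\IS}{IS_{\omega_1}}
\newcommand{\GIC}{GIC_{\omega_1}}
\newcommand{\GIS}{GIS_{\omega_1}}
\newcommand{\RP}{RP([\omega_2]^\omega)}

\begin{document}

\title{Thin sets and tower forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stationary reflection at $\omega_2$ limits how well a tower of ideals with critical point $\omega_2$ can behave. Cox and Viale proved that under the Reflection Principle (RP), no presaturated tower concentrates on the $\omega_1$-guessing, internally club sets. We give a short proof by a counting argument, which needs no isomorphism theorem for guessing models, no coding of reals into inner models, and no generic ultrapower. Guessing is used only to refute the Continuum Hypothesis (CH): if RP holds and CH fails, then every tower on the internally club sets collapses its height to $\omega_1$.

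Under the Strong Reflection Principle the same argument applies to internally stationary sets. This removes the Tree Property from the hypotheses of a second theorem of Cox and Viale.
\end{abstract}

\maketitle

\section{Introduction}

Forcing with a tower of ideals yields an elementary embedding of $V$ whose critical point can be as small as $\omega_1$ or $\omega_2$. The embedding is most useful when the tower is \emph{presaturated}, that is, when the height of the tower is still a regular cardinal after the forcing. Woodin's stationary towers are the standard examples (see \cite{Larson}).

Compactness at the critical point works against good behavior of this kind. Burke~\cite{Burke} found non-precipitous towers with supercompact critical point, and Foreman and Magidor~\cite{FM} showed that under Martin's Maximum the stationary tower on the internally approachable sets of size $\omega_1$ is not presaturated. The main theorem of Cox and Viale~\cite{CV} applies to every tower on the class $\GIC$ of $\omega_1$-guessing, internally club sets:

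\begin{theorem}[Cox--Viale]\label{thm_CV}
If $\RP$ holds, then no presaturated tower concentrates on $\GIC$.
\end{theorem}

Their proof analyzes the generic ultrapower to find guessing models which have the same reals and whose order types are unbounded in $\omega_2$. Viale's Isomorphism Theorem~\cite{Viale} shows that the transitive collapses of these models fit together into one model $W$ of height $\omega_2$. A coding theorem of Gitik and Veli\v{c}kovi\'c shows that $[\omega_2]^\omega\setminus W$ is stationary, and this set does not reflect.

We also find a stationary set that does not reflect, but we do not fit the models together. We simply count their countable sets of ordinals. Below any fixed $\eta<\omega_2$, all the models together have only $\omega_1$ many such sets, whereas every club in $[\omega_2]^\omega$ has $2^\omega$ many members below some $\eta$. This gives a stronger result:

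\begin{theorem}\label{thm_IC}
Assume $\RP$ and $2^\omega>\omega_1$. Then every tower which concentrates on the class $\IC$ of internally club sets collapses its height to $\omega_1$.
\end{theorem}

Theorem~\ref{thm_CV} follows, since there are no guessing models under CH (Lemma~\ref{lem_CH}). We also recover the form of Theorem~\ref{thm_CV} for a single ideal which is proved in \cite{CV}; see Corollary~\ref{cor_ideal}. Changing one lemma gives:

\begin{theorem}\label{thm_IS}
Assume $SRP(\omega_2)$ and $2^\omega>\omega_1$. Then every tower which concentrates on the class $\IS$ of internally stationary sets collapses its height to $\omega_1$.
\end{theorem}

So $SRP(\omega_2)$ alone excludes presaturated towers on the guessing, internally stationary sets. In \cite{CV} this is proved assuming in addition the Tree Property at $\omega_2$.

The ingredients have a history. The lower bound on the size of clubs is due to Baumgartner and Taylor~\cite{BT}; we include a full proof. Playing it against reflection is the idea of Todorcevic's proof that $\RP$ implies $2^\omega\le\omega_2$ (see \cite[Theorem 37.18]{Jech}). Families with only $\omega_1$ many members below each $\eta<\omega_2$ are essentially the \emph{thin} sets studied by Friedman and Krueger~\cite{FK}, and it is a known consequence of \cite{BT} that no club is thin when CH fails. Jakob and Krueger~\cite[Sections 2 and 5]{JK} prove related results, including a projective stationary version, for locally countable sets. Comparing two models by collapsing a covering set which they share is a device from Hamkins's uniqueness argument for ground models (see \cite{Laver}), and it also lies behind the Isomorphism Theorem. What we add is the observation that this device alone produces a thin set (Lemma~\ref{lem_thin}), and that thinness is all the theorem requires.

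Section~\ref{sec_prelim} gives the definitions and proves the known facts that we need. Section~\ref{sec_collapse} shows that a bound on order types makes a tower collapse its height. Theorems~\ref{thm_CV} and~\ref{thm_IC} are proved in Section~\ref{sec_RP}, and Theorem~\ref{thm_IS} in Section~\ref{sec_SRP}. Section~\ref{sec_questions} comments on a question from \cite{CV}.

\section{Preliminaries}\label{sec_prelim}

We write $[X]^\omega$ for the set of at most countable subsets of $X$. Besides Fodor's Lemma, we use two textbook facts about clubs \cite[Chapter 8]{Jech}. First, for every club $C\subseteq[X]^\omega$ there is an $F\colon[X]^{<\omega}\to X$ such that all countable sets closed under $F$ are in $C$. Second, if $Y\subseteq X$ is uncountable, then images and preimages under the map $x\mapsto x\cap Y$ from $[X]^\omega$ to $[Y]^\omega$ preserve both stationarity and the property of containing a club.

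\subsection{Internally club, internally stationary, and guessing models}

By a \emph{model} we mean a set $M$ of size $\omega_1$ such that $\omega_1+1\subseteq M$, $(M,\in)\models ZF^-$, and $M$ is either transitive or elementary in $H_\lambda$ for some $\lambda\ge\omega_2$. Its transitive collapse is denoted $H_M$. A model $M$ is
\begin{itemize}
\item \emph{internally club} ($M\in\IC$) if $M\cap[M]^\omega$ contains a club in $[M]^\omega$;
\item \emph{internally stationary} ($M\in\IS$) if $M\cap[M]^\omega$ is stationary in $[M]^\omega$;
\item \emph{$\omega_1$-guessing} if a subset $A$ of an ordinal of $H_M$ belongs to $H_M$ whenever $A\cap z\in H_M$ for all countable $z\in H_M$.
\end{itemize}
The first two notions are from \cite{FT}; for the third see \cite{Viale}. The guessing members of $\IC$ and $\IS$ form the classes $\GIC$ and $\GIS$.

For any set $M$ let
\[
R_M:=M\cap[\omega_1]^\omega .
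\]
The collapsing map of a model $M$ fixes subsets of $\omega_1$, and sends each countable element of $M$ to its pointwise image. So $R_{H_M}=R_M$, and $H_M$ is internally club or internally stationary if $M$ is. The height of $H_M$ is $\otp(M\cap\Ord)$.

If $H$ is a transitive model and $\gamma\in H$ is an uncountable ordinal, then $H$ is closed under $z\mapsto z\cap\gamma$. Hence
\begin{equation}\label{eq_project}
\begin{aligned}
H\in\IC&\implies H\cap[\gamma]^\omega\text{ contains a club in }[\gamma]^\omega,\\
H\in\IS&\implies H\cap[\gamma]^\omega\text{ is stationary in }[\gamma]^\omega.
\end{aligned}
\end{equation}

The following well-known observation (see \cite{Viale}) is our only use of guessing.

\begin{lemma}\label{lem_CH}
If some model $M\prec H_\lambda$ is $\omega_1$-guessing, then $2^\omega>\omega_1$.
\end{lemma}
\begin{proof}
Under CH, $M$ contains an enumeration of $[\omega_1]^\omega$ of length $\omega_1$, so $[\omega_1]^\omega\subseteq H_M$. Guessing then gives $\wp(\omega_1)\subseteq H_M$, although $|H_M|=\omega_1$.
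\end{proof}

\subsection{Reflection and the size of clubs}

The principle $\RP$ says that for each stationary $S\subseteq[\omega_2]^\omega$ there is a set $X\supseteq\omega_1$ of size $\omega_1$ with $S\cap[X]^\omega$ stationary in $[X]^\omega$. We use it in a standard dual form (compare \cite{FJlocal}).

\begin{lemma}\label{lem_RP}
Assume $\RP$. If $T\subseteq[\omega_2]^\omega$ contains a club in $[\gamma]^\omega$ for every uncountable $\gamma<\omega_2$, then $T$ contains a club in $[\omega_2]^\omega$.
\end{lemma}
\begin{proof}
Fix surjections $e_\gamma\colon\omega_1\to\gamma$ for $0<\gamma<\omega_2$. If $T$ contains no club, then the set $S$ of all $x\in[\omega_2]^\omega\setminus T$ which are closed under $(\gamma,\xi)\mapsto e_\gamma(\xi)$ is stationary. Let $S$ reflect to $X$. Every finite subset of $X$ is included in a member of $S\cap[X]^\omega$, so $X$ is a subset of $\omega_2$ closed under the same map. As $\omega_1\subseteq X$ and $|X|=\omega_1$, it follows that $X$ is an uncountable ordinal below $\omega_2$. But then $S\cap[X]^\omega$ meets $T$, a contradiction.
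\end{proof}

Apart from the mention of $A$, the next lemma is \cite[Theorem 3.2(a)]{BT}. For Theorems~\ref{thm_CV} and~\ref{thm_IC} the reader may ignore $A$ and $\nu$ throughout.

\begin{lemma}[after Baumgartner--Taylor]\label{lem_BT}
Let $C\subseteq[\omega_2]^\omega$ be club and let $A\subseteq\omega_1$ be stationary. Then some $\eta<\omega_2$ has $2^\omega$ many subsets $x\in C$ with $x\cap\omega_1\in A$.
\end{lemma}
\begin{proof}
We may assume that $C$ consists of the countable sets closed under some $F\colon[\omega_2]^{<\omega}\to\omega_2$. Stationarily many uncountable $\alpha<\omega_2$ have cofinality $\omega$ and are closed under $F$. For such an $\alpha$, the members of $C$ which are cofinal subsets of $\alpha$ form a club in $[\alpha]^\omega$; choose one of them, $x_\alpha$, with $x_\alpha\cap\omega_1\in A$. Fix a stationary set $E_\emptyset$ of these $\alpha$ on which $x_\alpha\cap\omega_1$ has a constant value $\nu$.

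\begin{claim}
For every stationary $E\subseteq E_\emptyset$ there is a $\xi<\omega_2$ such that $\{\alpha\in E\mid\xi\in x_\alpha\}$ and $\{\alpha\in E\mid\xi\notin x_\alpha\}$ are both stationary.
\end{claim}
\begin{proof}
The first set is stationary for unboundedly many $\xi<\omega_2$, by Fodor's Lemma applied to $\alpha\mapsto\min(x_\alpha\setminus\beta)$ for each $\beta<\omega_2$. Take $\omega_1$ many such $\xi$. If the second set were nonstationary for each of them, then some $\alpha\in E$ would avoid these $\omega_1$ many nonstationary sets, and $x_\alpha$ would be uncountable.
\end{proof}

By recursion on $s\in2^{<\omega}$, use the claim to choose $\xi_s$ which splits $E_s$ into the stationary sets
\[
E_{s^\frown0}:=\{\alpha\in E_s\mid\xi_s\notin x_\alpha\},\qquad
E_{s^\frown1}:=\{\alpha\in E_s\mid\xi_s\in x_\alpha\}.
\]
Pick $\alpha(s)\in E_s$, and let $\eta:=\sup_s\alpha(s)<\omega_2$. For $r\colon\omega\to2$ put
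\[
z_r:=\{\xi\mid \xi\in x_{\alpha(r\upharpoonright n)}\text{ for all but finitely many }n\}.
\]
Then $z_r$ is a countable subset of $\eta$, it is closed under $F$, and $z_r\cap\omega_1=\nu$, because the same is true of each $x_{\alpha(s)}$. Moreover $\xi_{r\upharpoonright k}\in z_r$ iff $r(k)=1$, since $\alpha(r\upharpoonright n)\in E_{r\upharpoonright(k+1)}$ for all $n>k$. So the sets $z_r$ are pairwise distinct.
\end{proof}

\subsection{Towers of ideals}

All ideals are proper, countably complete, fine and normal ideals on some $\wp_{\omega_2}(H_\lambda)$, where $\lambda\ge\omega_2$. Thus each element of $H_\lambda$ belongs to almost every $M$, and a choice function on a positive set is constant on a positive subset. It follows that almost every $M$ is elementary in any given structure on $H_\lambda$ in a countable language. An ideal \emph{concentrates} on a class if almost every $M$ is in that class.

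Let $\delta$ be a limit cardinal, and let $U$ be a set of cardinals $\ge\omega_2$ which is unbounded in $\delta$.\footnote{Usually $\delta$ is inaccessible, but we have no need of this.} A \emph{tower of height $\delta$} is a sequence $\vec I=\langle I_\lambda\mid\lambda\in U\rangle$, where $I_\lambda$ is an ideal on $\wp_{\omega_2}(H_\lambda)$, such that for $\lambda\le\mu$ in $U$ and $S\subseteq\wp_{\omega_2}(H_\lambda)$,
\[
S\in I_\lambda\iff\{M\in\wp_{\omega_2}(H_\mu)\mid M\cap H_\lambda\in S\}\in I_\mu .
\]
It concentrates on a class if every $I_\lambda$ does. The poset $\mathbb P_{\vec I}$ consists of the pairs $(\lambda,S)$ such that $\lambda\in U$ and $S$ is $I_\lambda$-positive, with $(\mu,S')\le(\lambda,S)$ iff $\mu\ge\lambda$ and $M\cap H_\lambda\in S$ for all $M\in S'$. The tower is \emph{presaturated} if $\mathbb P_{\vec I}$ forces that $\delta$ is a regular cardinal. It \emph{collapses its height to $\omega_1$} if $\mathbb P_{\vec I}$ forces that there is an injection from $\delta$ into $\omega_1^V$. See \cite{Foreman} for background.

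\section{Order types and collapsing the height}\label{sec_collapse}

Let $\Gamma$ be a class of models. We say that \emph{order types are bounded on $\Gamma$} if for each $R\subseteq[\omega_1]^\omega$ of size at most $\omega_1$ there is an ordinal $b(R)<\omega_2$ such that
\begin{equation}\label{eq_bound}
\otp(M\cap\Ord)\le b(R_M)\quad\text{for all }M\in\Gamma .
\end{equation}

\begin{lemma}\label{lem_collapse}
If order types are bounded on $\Gamma$, then every tower which concentrates on $\Gamma$ collapses its height to $\omega_1$.
\end{lemma}
\begin{proof}
Fix injections $i_R\colon b(R)\to\omega_1$. For $M\in\Gamma$ define an injection $c_M\colon M\cap\Ord\to\omega_1$ by
\[
c_M(\xi):=i_{R_M}\bigl(\otp(M\cap\xi)\bigr).
\]
If $\lambda\ge\omega_2$ and $M\cap H_\lambda$ is also in $\Gamma$, then $c_M$ extends $c_{M\cap H_\lambda}$, because $R_{M\cap H_\lambda}=R_M$.

Let the tower have height $\delta$. Say that a condition $(\lambda,S)$ \emph{assigns $\nu$ to $\xi$} if for all $M\in S$ we have $M\in\Gamma$, $\xi\in M$ and $c_M(\xi)=\nu$. For each $\xi<\delta$, the conditions which assign a value to $\xi$ are dense: lift a given condition to some $\lambda>\xi$, keep only those $M\in\Gamma$ with $\xi\in M$, and apply normality to the choice function $M\mapsto c_M(\xi)\in\omega_1\subseteq M$.

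Suppose that two compatible conditions assign $\nu$ to $\xi$ and $\nu'$ to $\xi'$, respectively. Take a common extension $(\mu,S)$ and any $M\in S\cap\Gamma$. Then $c_M(\xi)=\nu$ and $c_M(\xi')=\nu'$, so $\nu=\nu'$ iff $\xi=\xi'$. Thus the assignments made by the conditions in a generic filter form an injection from $\delta$ into $\omega_1^V$.
\end{proof}

\section{\texorpdfstring{RP and towers on $\IC$}{RP and towers on IC}}\label{sec_RP}

For each uncountable $\gamma<\omega_2$ fix a club $D_\gamma\subseteq[\gamma]^\omega$ of size $\omega_1$, for instance a continuous increasing $\omega_1$-chain of countable sets with union $\gamma$.

\subsection{Proof of Theorems \ref{thm_CV} and \ref{thm_IC}}

Given $R\subseteq[\omega_1]^\omega$ of size at most $\omega_1$, let
\[
T_R:=\bigcup\{H\cap[\omega_2]^\omega\mid H\in\IS\text{ is transitive and }R_H=R\}.
\]
The key point is that $T_R$ is thin, however many models contribute to it. This is provable in ZFC.

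\begin{lemma}\label{lem_thin}
$|T_R\cap[\eta]^\omega|\le\omega_1$ for every $\eta<\omega_2$.
\end{lemma}
\begin{proof}
We may assume $\eta\ge\omega_1$. Let $x\in T_R\cap[\eta]^\omega$, as witnessed by $H$. Let $\gamma$ be the least uncountable ordinal with $x\subseteq\gamma$; then $\gamma\le\eta$ and $\gamma\in H$. By \eqref{eq_project} there is a $y\in D_\gamma\cap H$ with $x\subseteq y$. Since $x,y\in H$, the set
\[
\bar x:=\{\otp(y\cap\xi)\mid\xi\in x\}
\]
belongs to $H$. It is a subset of the countable ordinal $\otp(y)$, so $\bar x\in R$. Now $x$ is the image of $\bar x$ under the increasing enumeration of $y$. So $x$ is determined by the pair
\[
(y,\bar x)\in\Bigl(\bigcup_{\omega_1\le\gamma\le\eta}D_\gamma\Bigr)\times R,
\]
and there are at most $\omega_1$ many such pairs.
\end{proof}

\begin{theorem}\label{thm_bound}
If $\RP$ holds and $2^\omega>\omega_1$, then order types are bounded on $\IC$.
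\end{theorem}
\begin{proof}
Suppose that there is no bound $b(R)$ for some $R$. Taking transitive collapses, we see that every uncountable $\gamma<\omega_2$ belongs to a transitive $H\in\IC$ with $R_H=R$. By \eqref{eq_project}, $T_R$ contains a club in each such $[\gamma]^\omega$. By Lemma~\ref{lem_RP}, $T_R$ contains a club in $[\omega_2]^\omega$. Lemmas~\ref{lem_BT} and~\ref{lem_thin} now give an $\eta<\omega_2$ with
\[
2^\omega\le|T_R\cap[\eta]^\omega|\le\omega_1,
\]
a contradiction.
\end{proof}

Theorem~\ref{thm_IC} is immediate from Theorem~\ref{thm_bound} and Lemma~\ref{lem_collapse}. For Theorem~\ref{thm_CV}, suppose that a tower concentrates on $\GIC$. Then some $M\prec H_\lambda$ is $\omega_1$-guessing, so $2^\omega>\omega_1$ by Lemma~\ref{lem_CH}. By Theorem~\ref{thm_IC} the tower collapses its height, and so it is not presaturated.\qed

\subsection{Single ideals}

An ideal which concentrates on models has completeness $\omega_2$. In Cox's terminology (see \cite{CV}), it \emph{bounds its completeness} if for each $f\colon\omega_2\to\omega_2$, almost every $M$ satisfies $\otp(M\cap\Ord)>f(M\cap\omega_2)$.

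\begin{corollary}\label{cor_ideal}
Assume $\RP$. Then no ideal which concentrates on $\GIC$ bounds its completeness. If $2^\omega>\omega_1$, the same holds for $\IC$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem_CH} it is enough to prove the second statement. The set $\bigcup_\gamma D_\gamma$ has size $\omega_2$ and contains a club by Lemma~\ref{lem_RP}, so $2^\omega\le\omega_2$ by Lemma~\ref{lem_BT}; this is Todorcevic's argument. Fix a bijection $\phi\colon\omega_2\to[\omega_1]^\omega$, let $b$ be given by Theorem~\ref{thm_bound}, and put $f(\alpha):=b(\phi[\alpha])$. If $M\prec(H_\lambda,\in,\phi)$ is in $\IC$, then $M\cap\omega_2\in\omega_2$ and $R_M=\phi[M\cap\omega_2]$. So $\otp(M\cap\Ord)\le f(M\cap\omega_2)$ by \eqref{eq_bound}.
\end{proof}

\section{\texorpdfstring{SRP and towers on $\IS$}{SRP and towers on IS}}\label{sec_SRP}

A set $P\subseteq[H_{\omega_2}]^\omega$ is \emph{projective stationary} if $\{N\in P\mid N\cap\omega_1\in A\}$ is stationary for each stationary $A\subseteq\omega_1$. The principle $SRP(\omega_2)$, in the form given by Feng and Jech~\cite{FJproj}, says that every such $P$ contains a continuous $\in$-chain $\langle N_\xi\mid\xi<\omega_1\rangle$ of countable elementary submodels of $H_{\omega_2}$. The next lemma takes the place of Lemma~\ref{lem_RP}.

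\begin{lemma}\label{lem_SRP}
Assume $SRP(\omega_2)$. Let $T\subseteq[\omega_2]^\omega$ be such that $T\cap[\gamma]^\omega$ is stationary in $[\gamma]^\omega$ for every uncountable $\gamma<\omega_2$. Then $T\supseteq\{x\in C\mid x\cap\omega_1\in A\}$ for some club $C\subseteq[\omega_2]^\omega$ and some stationary $A\subseteq\omega_1$.
\end{lemma}
\begin{proof}
Otherwise $\{N\in[H_{\omega_2}]^\omega\mid N\cap\omega_2\notin T\}$ is projective stationary, so it contains a chain $\langle N_\xi\mid\xi<\omega_1\rangle$ as above. The union of the chain is elementary in $H_{\omega_2}$, has size $\omega_1$ and includes $\omega_1$, so it meets $\omega_2$ in an uncountable ordinal $\gamma<\omega_2$. Then $\{N_\xi\cap\omega_2\mid\xi<\omega_1\}$ is a club in $[\gamma]^\omega$ disjoint from $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_IS}]
By Lemma~\ref{lem_collapse} it suffices to show that order types are bounded on $\IS$. If there is no bound $b(R)$ for some $R$, then by \eqref{eq_project} the set $T_R$ satisfies the hypothesis of Lemma~\ref{lem_SRP}. Apply Lemma~\ref{lem_BT} to the resulting $C$ and $A$. Together with Lemma~\ref{lem_thin} it gives $2^\omega\le\omega_1$, a contradiction.
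\end{proof}

Corollary~\ref{cor_ideal} likewise holds for $SRP(\omega_2)$, $\GIS$ and $\IS$. The proof is the same, using the bound just obtained and applying Lemma~\ref{lem_SRP} to $\bigcup_\gamma D_\gamma$.

\section{Questions}\label{sec_questions}

Our argument does not decide the case that lies between Theorems~\ref{thm_IC} and~\ref{thm_IS}:

\begin{question}[Cox--Viale \cite{CV}]
Can a presaturated tower concentrate on $\GIS$ in a model of $\RP$?
\end{question}

It does give a necessary condition. If a presaturated tower concentrates on $\IS$, then by Lemma~\ref{lem_collapse} and \eqref{eq_project}, some $T_R$ is stationary in $[\gamma]^\omega$ for every uncountable $\gamma<\omega_2$. Since every $F\colon[\omega_2]^{<\omega}\to\omega_2$ has such a $\gamma$ as a closure point, $T_R$ is stationary in $[\omega_2]^\omega$. So any model for a positive answer contains a thin stationary set in the sense of \cite{FK}.

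\end{document}
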